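\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\ee}{\mathfrak e}
\newcommand{\dtv}{d_{\rm TV}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\title{Yaglom limit, uniform spectral gap and cutoff for trait-structured birth and death processes with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of a measure-valued birth and death process in which traits follow a Markov process and individuals compete, with a large carrying capacity $K$. When the deterministic limit has a stable equilibrium, we prove that the process has a unique quasi-stationary distribution, which is the Yaglom limit from every initial state. Convergence holds in total variation, at an exponential rate independent of $K$, while extinction takes a time exponential in $K$. For logistic competition, stability follows from a spectral gap of the Feynman--Kac semigroup. In this case, for diffusive traits, a population founded by one individual reaches its Yaglom limit with a cutoff at time $\max(\frac{3}{2\lambda},\frac1{2\eta})\log K$, where $\lambda$ is the growth rate and $\eta$ is the gap.
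\end{abstract}

\tableofcontents

\section{Introduction}

We study a population whose members carry a real trait and compete for a common resource. Each trait follows a Markov process $(X_t)$, independently of the others. If $\mathcal V_t$ is the set of living individuals, the state and the size of the population are
\[
Z_t=\sum_{i\in\mathcal V_t}\delta_{X^i_t},\qquad N_t=\#\mathcal V_t .
\]
An individual of trait $x$ has a child of the same trait at rate $b(x)$. It dies at rate $d(x)+a_t(x)$, where
\[
a_t(x)=\frac1K\int c(x,y)\,Z_t(dy).
\]
The parameter $K$ is the carrying capacity. We write $\tau$ for the extinction time.

Without competition, $Z$ is a branching process with mean semigroup
\[
P_tf(x)=\EE_x\Big(e^{\int_0^t(b-d)(X_s)\,ds}f(X_t)\Big).
\]
Collet, M\'el\'eard and San Mart\'in \cite{CMS} found its conditional limits in the three regimes, assuming a spectral gap for $(P_t)$. Their critical case is motivated by the model of adaptation in \cite{CHMT}, where $c\equiv1$ and a critical branching process appears when the competition is frozen at its equilibrium value. Freezing cannot capture the long time behavior: the frozen population dies out in a time of order $K$, and the true one lives exponentially longer.

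Our objective is to describe the true population conditioned on survival, and to find how long it takes to forget its initial state. We prove that there is a unique quasi-stationary distribution $\nu_K$ and that, uniformly in the initial state $z$,
\[
\big\|\PP_z(Z_t\in\cdot\,,\,t<\tau)-e^{-\rho_Kt}p_K(z)\,\nu_K\big\|\le CK^Ce^{-\kappa t}.
\]
Here $\kappa>0$ does not depend on $K$, and $\rho_K$ is exponentially small (Theorem \ref{main}). The trait space is not compact, $d$ may be unbounded, and the interaction is not small. For $c\equiv1$ and diffusive traits, we then determine the time at which the Yaglom limit is reached from a single founder (Theorem \ref{cutoff}). Its expression changes when $\eta=\lambda/3$.

The proofs rest on a coupling of two populations. Total variation requires their traits, of order $K$ real numbers, to agree exactly. The obvious coupling is unstable, because an unmatched individual has a critical progeny, which creates further unmatched individuals through competition. We let unmatched individuals of the two populations cancel at regeneration times of the trait, and we follow two quantities. The number of unmatched individuals decays, up to a source made of a few linear statistics of the signed difference. These statistics decay by linear stability, up to a noise of the order of the square root of that number. Thanks to the square root, the two inequalities close with no smallness assumption.

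Quasi-stationary distributions for structured populations with competition were constructed in \cite{CMMS}. The criterion of \cite{CV} gives uniqueness and exponential convergence for such models at fixed $K$, without control of the dependence on $K$. The separation of the time scales $\log K$ and $e^{\gamma K}$ was proved by Chazottes, Collet and M\'el\'eard for one type \cite{CCM1} and for finitely many types \cite{CCM2}, with a convergence rate of order $1/\log K$. For one type, the limit of the spectrum is obtained in \cite{CCM3}. Cutoff for density dependent chains with finitely many types is studied in \cite{BBL}. For related particle systems on continuous spaces, bounds uniform in the number of particles are known under a small interaction \cite{JM}, or under uniform mixing in discrete time \cite{KLSV}. We know of no earlier uniform gap or cutoff for competing populations with a continuum of traits.

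Several of our tools are classical. Regeneration is the splitting of Athreya--Ney and Nummelin (see \cite{MT}). The change of measure in Lemma \ref{erase} is in the spirit of asymptotic coupling \cite{HMS}. The weights of Section \ref{growth} are those of unnormalized Feynman--Kac particle measures \cite{DM}.

\medskip
{\bf Notation}: For a signed measure $z$, we write $z(f)=\int f\,dz$, $|z|$ for its variation, $\|z\|$ for its total variation norm, $fz$ for the measure with density $f$, and $cz(x)=\int c(x,y)z(dy)$. A \emph{test function} is a measurable map $f$ from $\RR$ to a separable Hilbert space with $|f|\le1$; it satisfies $|z(f)|\le\|z\|$. The positive constants $C,\gamma$ may change from line to line and do not depend on $K$, which is always large. We write $\ee$ for any quantity bounded by $Ce^{-\gamma K}$, and call an event of probability $\ee$ \emph{negligible}.

\subsection{Hypotheses}

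The process $X$ is conservative, c\`adl\`ag and strong Markov, with a Borel semigroup.

\medskip\noindent{\bf Assumptions (HV).} The functions $b,d$ are continuous, nonnegative and nonzero, and $b\le b^*<\infty$.

\medskip\noindent{\bf Assumptions (HP).} There are $\lambda,\eta>0$, a positive $h\in C_0(\RR)$ and a probability $\mu$ charging all nonempty open sets, with $\mu(h)=1$, such that for bounded measurable $f$,
\[
\|e^{-\lambda t}P_tf-\mu(f)h\|_\infty\le Ce^{-\eta t}\|f\|_\infty .
\]
Moreover $P_t1\in C_0(\RR)$ for all $t>0$.

\medskip
These conditions are among those of the supercritical case in \cite{CMS}, where they are checked for diffusions, diffusions with jumps and drifted jump processes.

\medskip\noindent{\bf Assumption (HK).} We have $0<c_*\le c\le c^*$ and $c(x,y)=\langle\alpha(x),\beta(y)\rangle$, for two bounded measurable maps $\alpha,\beta$ into a separable Hilbert space.

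\medskip
This allows, for instance, a constant plus a Gaussian kernel. Set
\[
\bar n=4b^*/c_*,\qquad \bar a=2c^*\bar n,\qquad \M_m=\{z\ge0:\ \|z\|\le\bar n,\ z(h)\ge m\}.
\]
Let $\M^K_m$ be the set of point measures $z$ with $z/K\in\M_m$. The large population limit of $Z_t/K$ (see \cite{FM}) is the flow $\phi_t=\phi_t(z)$ defined by
\[
\phi_t=zP_t-\int_0^t\big((c\phi_s)\phi_s\big)P_{t-s}\,ds .
\]

\noindent{\bf Assumptions (HS).} The flow has an equilibrium $z^*\neq0$. Put $a^*=cz^*$, and let $P^*_t$ be the Feynman--Kac semigroup with potential $b-d-a^*$. For some $\eta'>0$:
\begin{itemize}
\item[HS1)] For each $m>0$, $\|\phi_t(z)-z^*\|\to0$ uniformly on $\M_m$.
\item[HS2)] $\|P^*_tf-z^*(f)h^*\|_\infty\le Ce^{-\eta't}\|f\|_\infty$, for some bounded positive function $h^*$.
\item[HS3)] The linearized flow, defined by $wS_t=wP_t^*-\int_0^t\big(c(wS_s)\,z^*\big)P^*_{t-s}\,ds$, satisfies $\|wS_t\|\le Ce^{-\eta't}\|w\|$.
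\end{itemize}

Condition HS2) is the gap assumption of \cite{CMS} for the frozen critical process. The other two say that the equilibrium is attracting and linearly stable.

The last assumption is used only for the cutoff. Let $Q_t$ be the Feynman--Kac semigroup with potential $-(b+d)$, so that $e^{-2b^*t}P_t\le Q_t\le P_t$.

\medskip\noindent{\bf Assumptions (HC).} For $t>0$, the function $Q_t1$ is continuous and $Q_t$ has a jointly continuous density. The exponent $\eta$ of (HP) is attained: there is a bounded real function $h_1$ with $P_th_1=e^{(\lambda-\eta)t}h_1$ and $\mu(h_1^2)>0$.

\medskip
Section \ref{examples} gives examples and Section \ref{results} states the results. Section \ref{apriori} contains a priori estimates, and Section \ref{coupling} the coupling. The two theorems are proved in Sections \ref{proofmain} and \ref{proofcutoff}, and the examples are treated in Section \ref{proofex}.

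\section{Three classes of examples}\label{examples}

\begin{proposition}[Logistic competition]\label{ex1}
Assume (HV), (HP), (HK) and that $c(x,y)=c(y)$. Then (HS) holds, with $z^*=\lambda\mu/\mu(c)$.
\end{proposition}

\begin{proposition}[Trait-dependent competition]\label{ex2}
Under (HV) and (HP), (HS) holds for every kernel satisfying (HK) that is close enough, in the uniform norm, to a given kernel of Proposition \ref{ex1}.
\end{proposition}

\begin{proposition}[Moving optimum, as in \cite{CHMT}]\label{ex3}
Let $X$ be Brownian motion with drift $-v$, let $d(x)=x^2/2$ and $c\equiv1$, and let $b>(1+v^2)/2$ be constant. Then all the assumptions hold, with $\lambda=b-(1+v^2)/2$ and $\eta=1$.
\end{proposition}

\section{Main results}\label{results}

\subsection{The Yaglom limit}

\begin{theorem}\label{main}
Assume (HV), (HP), (HK) and (HS). There are $C,\gamma,\kappa>0$ such that, for all large $K$, the process has a unique quasi-stationary distribution $\nu_K$. Its extinction rate satisfies
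\[
e^{-CK}\le\rho_K\le e^{-\gamma K}.
\]
There is a bounded positive function $p_K$ such that, for every finite point measure $z\ne0$ and every $t\ge0$,
\begin{equation}\label{gap}
\big\|\PP_z(Z_t\in\cdot\,,\,t<\tau)-e^{-\rho_Kt}p_K(z)\,\nu_K\big\|\le CK^Ce^{-\kappa t}.
\end{equation}
For each $m>0$, we have $|p_K-1|\le\ee$ on $\M^K_m$.
\end{theorem}

Thus the killed semigroup has a spectral gap bounded below uniformly in $K$. The next statements follow at once from \eqref{gap} and the Markov property.

\begin{corollary}
Under the same assumptions:
\begin{enumerate}
\item For every initial law on nonzero configurations, $\PP(Z_t\in\cdot\mid t<\tau)\to\nu_K$ in total variation as $t\to\infty$.
\item For $s>0$, $\sup_z|\PP_z(\rho_K\tau>s)-p_K(z)e^{-s}|\to0$ as $K\to\infty$.
\item The $Q$-process exists: for $A\in\F_s$,
\[
\lim_{t\to\infty}\PP_z(A\mid t<\tau)=e^{\rho_Ks}\,\EE_z\big(p_K(Z_s);A,\,s<\tau\big)/p_K(z).
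\]
\end{enumerate}
\end{corollary}

\begin{remark}
The proof of Theorem \ref{main} is unchanged if $\RR$ is replaced by a locally compact Polish space, such as $\RR^k$ or a finite set. We do not identify the limit of $K^{-1}\log\rho_K$.
\end{remark}

\subsection{Cutoff}

\begin{theorem}\label{cutoff}
Assume (HV), (HP), (HC) and $c\equiv1$. Put
\[
\ell_*=\max\Big(\frac3{2\lambda},\frac1{2\eta}\Big).
\]
For every $x\in\RR$ and $\ell>0$,
\[
\lim_{K\to\infty}\dtv\Big(\PP_{\delta_x}\big(Z_{\ell\log K}\in\cdot\mid\tau>\ell\log K\big),\nu_K\Big)=
\begin{cases}1&\text{if }\ell<\ell_*,\\0&\text{if }\ell>\ell_*.\end{cases}
\]
Moreover, $p_K(\delta_x)$ converges to the survival probability of the process without competition.
\end{theorem}

\begin{remark}
The population needs a time $\lambda^{-1}\log K$ to reach size $K$, and half as long again for its size to come within $\sqrt K$ of equilibrium. The trait distribution relaxes from time $0$, and reaches the precision $K^{-1/2}$ at time $(2\eta)^{-1}\log K$. Once both have happened, the full configuration mixes in a further time $o(\log K)$.
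\end{remark}

\section{A priori estimates}\label{apriori}

We fix $m>0$ with $2m<z^*(h)$, decrease it when needed, and write $\M^K=\M^K_m$. We set $\xi_t=Z_t-Kz^*$, so that $\|a_t-a^*\|_\infty\le C|\xi_t(\beta)|/K$.

\subsection{Construction and martingales}

Give each initial individual a \emph{marked tree}. This is its progeny without competition, where each life line carries a Poisson process of marks $(t,\theta)\in(0,\infty)^2$ with Lebesgue intensity. The trees form a branching process $\hat Z$, of size $\hat N$, dominated by a Yule process of rate $b^*$. We obtain $Z$ by removing an individual, with its future offspring, at the first mark such that $\theta\le a_{t-}(X_t)$.

The size $N$ is dominated by the chain with birth rate $b^*n$ and death rate $c_*n^2/K$. The mean of this chain at time $T$ is at most $b^*K/(c_*(1-e^{-b^*T}))$, and above $\bar nK/2$ its death rate is at least twice its birth rate. Hence, for fixed $T\ge1/b^*$,
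\begin{equation}\label{size}
\sup_z\PP_z(N_T>\bar nK)\le\tfrac12,\qquad
\sup_{\|z\|\le\bar nK}\PP_z\Big(N_T>\bar nK\ \text{ or }\sup_{t\le3K}N_t>2\bar nK\Big)\le\ee .
\end{equation}
When $\|z\|\le\bar nK$, the moments of $N_t/K$ are also bounded uniformly in $t$. So, up to time $3K$, we may assume that $N\le2\bar nK$ and $a\le\bar a$, at the cost of an error $\ee$ in any moment. We do so without further mention. Similarly $\|z^*\|\le b^*/c_*$.

Let $Z^I$ be the progeny in $Z$ of a set $I$ of initial individuals. For a test function $f$ and $t\le T$, put $f_s=P^*_{t-s}f$. Then
\begin{equation}\label{mild}
Z^I_t(f)=Z^I_0(f_0)-\int_0^tZ^I_s\big((a_s-a^*)f_s\big)\,ds+\mathcal N^I,\qquad \EE|\mathcal N^I|^2\le C_T\,\#I .
\end{equation}
To see this, attach two martingales to each individual $u$ of $\hat Z$.
\begin{itemize}
\item Take $f_s(X^u_s)$, set to $0$ after the natural death of $u$, add $f_s(X_s^u)$ at each birth given by $u$, and subtract $\int a^*f_s(X^u_s)\,ds$. This martingale $n^u$ is bounded by $C(1+\text{number of children of }u)$.
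\item Let $l^u$ be the compensated sum of $f_s(X^u_s)$ over the marks of $u$ with $\theta\le a_{s-}(X_s^u)$.
\end{itemize}
Then $\mathcal N^I$ is the sum over $u$ of the increments of $n^u-l^u$ while $u$ belongs to $Z^I$. These increments are orthogonal. Each has conditional second moment at most $C_T$, even if $d$ is unbounded. This proves \eqref{mild}.

\subsection{Macroscopic stability}

\begin{lemma}\label{macro}
For each $\varepsilon>0$ there is $T_0$ such that, uniformly over $z\in\M^K$, $t\in[T_0,3K]$ and test functions $f$,
\[
\PP_z\big(|\xi_t(f)|>\varepsilon K\big)\le\ee .
\]
\end{lemma}

\begin{proof}
Fix $T$ and $z$ with $\|z\|\le\bar nK$, and write $\phi_t=\phi_t(z/K)$. Build $\bar Z$ from the same trees as $Z$, with the deterministic threshold $c\phi_t$ in place of $a_t$. Its families are independent and $\EE\bar Z_t=K\phi_t$.

We use Bernstein's inequality in Hilbert space \cite{Yu}: a sum of $O(K)$ independent centered vectors, whose norms have a uniformly bounded exponential moment, exceeds $\varepsilon'K$ in norm with probability $\ee$. Apply it to $\bar Z_t(f)$, and to $(\bar Z_s(\beta))_{s\le T}$ as an element of $L^2(ds)$. Outside a negligible event,
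\[
|(\bar Z_t-K\phi_t)(f)|\le\varepsilon'K,\qquad\int_0^T|(\bar Z_s-K\phi_s)(\beta)|\,ds\le\varepsilon'K .
\]
Let $J_s$ count the individuals that have belonged to exactly one of $Z$ and $\bar Z$ by time $s$. It increases at rate at most $C_T(J_s+|(\bar Z_s-K\phi_s)(\beta)|)$. Comparison with a Yule process with immigration gives $J_T\le C_T\varepsilon'K$ outside a negligible event. Thus, for $t\le T$,
\[
\PP_z\big(|Z_t(f)-K\phi_t(f)|>\varepsilon K/2\big)\le\ee .
\]
We may assume that $\varepsilon$ is small. By HS1), choose $T_0$ so that $\|\phi_t-z^*\|\le\varepsilon/2$ on $\M_m$ for $t\ge T_0$. Taking $f=1$ and $f=h/\|h\|_\infty$ shows that $Z_{nT_0}\in\M^K$ for all $nT_0\le3K$, outside a negligible event. To conclude, condition at the last multiple of $T_0$ before $t-T_0$.
\end{proof}

\subsection{Extinction or invasion}

Since $P_T1\in C_0(\RR)$ and $h$ is continuous and positive, for each $\varepsilon>0$ we have
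\begin{equation}\label{collapse}
P_T1\le\varepsilon+C_{\varepsilon,T}\,h .
\end{equation}
Also, for $T$ large,
\begin{equation}\label{die}
\inf_x\PP_{\delta_x}(\hat N_T=0)>0 .
\end{equation}
Indeed, outside a compact set we have $\PP_{\delta_x}(\hat N_1>0)\le P_11(x)\le\frac12$. On that set, the probability of dying childless before time $T$ is at least $e^{-2b^*T}\int_0^TP_s(d\wedge1)(x)\,ds$, which is bounded below by (HP).

\begin{lemma}\label{invade}
For suitable $T$ and all small $m$, let $\sigma$ be the first multiple of $T$ at which $Z\in\M^K$. Then $\sup_z\PP_z(\sigma\wedge\tau>t)\le CK^Ce^{-\gamma t}$ for all $t$.
\end{lemma}

\begin{proof}
Write $N=\|z\|$, $H=z(h)$ and $H_T=Z_T(h)$. Define
\[
F(0)=0,\qquad F(z)=\frac{1+N}{(1+H)^2}\ \text{ if }0<N\le\bar nK,\qquad F(z)=K^2\ \text{ if }N>\bar nK .
\]
On nonzero states $\gamma/K\le F\le K^2$. So it is enough to find $p>0$ and $r<1$, independent of $K$, with
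\begin{equation}\label{drift}
\EE_zF(Z_T)^p\le rF(z)^p\qquad\text{for }z\ne0,\ z\notin\M^K .
\end{equation}
For $N>\bar nK$ and any fixed $p$, this follows from \eqref{size}. For $N\le\bar nK$, H\"older's inequality gives
\begin{equation}\label{holder}
\big(\EE F(Z_T)^{1/5}\big)^5\le(1+\EE N_T)\big(\EE(1+H_T)^{-1/2}\big)^4+\ee .
\end{equation}
If $a\le A$ on $[0,T]$, then $Z$ dominates the branching process with extra death rate $A$. For that process, $H_T$ has mean $e^{(\lambda-A)T}H$. Its variance is at most $C_TH$, because $h^2\le Ch$. By Chebyshev's inequality, if $a\le A$ outside a negligible event, then
\begin{equation}\label{negmom}
\EE(1+H_T)^{-1/2}\le\big(e^{(\lambda-A)T}H/2\big)^{-1/2}+C_{T,A}/H+\ee .
\end{equation}
We distinguish three cases, using a small constant $m'$ and a large constant $N_*$.

\emph{Case 1: $N\ge N_*$ and $H\le m'N$.} With $A=\bar a$, the left side of \eqref{negmom} is at most $C_T(1+H)^{-1/2}$. By \eqref{collapse}, the right side of \eqref{holder} is at most $C_T(N_*^{-1}+\varepsilon+C_{\varepsilon,T}m')F(z)$.

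\emph{Case 2: $N\ge N_*$ and $m'N<H<mK$.} Here $H\ge m'N_*$ is large and $N\le mK/m'$. For $m$ small, the Yule bound allows $A=1/T$. Then the left side of \eqref{negmom} is at most $4(e^{\lambda T}H)^{-1/2}$. Since $\EE N_T\le Ce^{\lambda T}N$, the right side of \eqref{holder} is at most $C_0e^{-\lambda T}F(z)$, with $C_0$ independent of $T$.

Choose $T,\varepsilon,m',N_*,m$ in this order, so that both bounds are at most $F(z)/2$. Jensen's inequality gives \eqref{drift} in these two cases for all $p\le1/5$.

\emph{Case 3: $N<N_*$.} By \eqref{die}, $Z_T=0$ with probability at least some $\gamma>0$. Hence $\EE F(Z_T)^p\le(1-\gamma)^{1-p}C^pF(z)^p$, which gives \eqref{drift} for $p$ small.
\end{proof}

\section{Coupling two populations}\label{coupling}

\subsection{Regeneration}

A \emph{scheme} consists of a time $\delta>0$, finitely many probabilities $\varphi_j$, and functions $s_j\ge0$ with $z^*(s_j)>0$, such that
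\[
\sum_js_j(x)\,\varphi_j\le e^{-\bar a\delta}Q_\delta(x,\cdot)\qquad\text{for all }x .
\]
Its remainder is the nonnegative kernel $R=P^*_\delta-\sum_js_j\otimes\varphi_j$.

\begin{lemma}\label{scheme}
(i) There are a scheme, a bounded function $g\ge1$ and $r<1$ with $Rg\le rg$.

(ii) Under (HC), for each $L>0$ there is a scheme with $R1\le P_\delta1-\sum_js_j\le e^{-L\delta}$.
\end{lemma}

\begin{proof}
(i) By HS2), the Markov kernel $P^*_1(x,dy)h^*(y)/h^*(x)$ is irreducible with respect to $z^*$. By the small set theorem \cite[Theorem 5.2.2]{MT}, one of its iterates is bounded below by a fixed nonzero measure on a set of positive $z^*$-measure. As $Q_t\ge e^{-2b^*t}P_t^*$, this gives a scheme with one pair $(s_1,\varphi_1)$.

The functions $g_k=R^kh^*$ decrease to a limit $g_\infty=Rg_\infty$. From
\[
z^*(g_{k+1})=z^*(g_k)-z^*(s_1)\varphi_1(g_k)
\]
we get $\varphi_1(g_\infty)=0$. So $g_\infty$ is invariant under $P^*_\delta$. It is then a multiple of $h^*$, hence zero. By HS2),
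\[
R^{k+2n}1\le P^*_{n\delta}R^kP^*_{n\delta}1\le Cz^*(g_k)+Ce^{-\eta'n\delta},
\]
which is less than $1$ for large $k$ and $n$. Take $g=\sum_nr^{-n}R^n1$ with $r$ close to $1$.

(ii) For $\delta\le1$ we have $P_\delta1-e^{-\bar a\delta}Q_\delta1\le C\delta$. Outside a compact interval $B$ we have $Q_\delta1\le\delta$. By Dini's theorem, there is a compact interval $B'$ outside which $Q_\delta(x,\cdot)$ has mass at most $\delta$, for all $x\in B$. Cut $B'$ into short intervals $I_j$, let $\varphi_j$ be uniform on $I_j$, and put
\[
s_j(x)=1_B(x)\,e^{-\bar a\delta}\,|I_j|\min_{y\in\bar I_j}q(x,y),
\]
where $q$ is the density of $Q_\delta$. Discard the $s_j$ that vanish identically. The others are positive on an open set, so $z^*(s_j)>0$. By uniform continuity, $P_\delta1-\sum_js_j\le C\delta$ for a fine enough partition. Finally, $C\delta\le e^{-L\delta}$ for $\delta$ small.
\end{proof}

\subsection{One step of the coupling}

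Fix a scheme. The kernel $e^{-\bar a\delta}Q_\delta$ describes an individual that, during a time $\delta$, has no child, no natural death and no mark with $\theta\le\bar a$. We can therefore sample the marked tree of an individual of trait $x$ as follows. With probability $s_j(x)$, the individual is \emph{silent of type $j$}: none of these three events occurs, and its final trait has law $\varphi_j$. The rest of the tree, or the whole tree if the individual is not silent, is sampled from the appropriate conditional law. Silent individuals survive the step, since $a\le\bar a$.

Let $Z,Z'$ be two populations at time $t$, and write $D_t=Z_t-Z'_t=D^+-D^-$. We couple them on $[t,t+\delta]$.
\begin{itemize}
\item The \emph{common} individuals, those of $Z_t\wedge Z'_t$, receive the same marked trees in both populations.
\item The individuals of $D^+$ and $D^-$ draw their types independently. For each $j$, we pair as many silent individuals of type $j$ in $D^+$ and $D^-$ as possible, and give the two members of a pair the same final trait.
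\item All other choices are independent. Each population uses its own threshold, $a$ or $a'$.
\end{itemize}
Each marginal has the correct law, and equal populations stay equal.

During the step, call an individual \emph{unmatched} if it descends from $D^+$ or $D^-$, or if it descends from a common individual and is alive in only one population. Let $\Delta_s\ge\|D_s\|$ be the number of unmatched individuals at time $s$, and put $\omega_s=(|\xi_s(\beta)|+|\xi'_s(\beta)|)/K$.

\begin{lemma}\label{step}
Suppose that each of $Z,Z'$ is marginally a process started in $\M^K$, and that $t+\delta\le3K$. Let $s\in[t,t+\delta]$, and let $\mathcal N,\mathcal N'$ be the martingale terms of \eqref{mild} for the two whole populations on $[t,s]$. Then
\begin{equation}\label{noise}
\EE\Delta_s\le C\,\EE\|D_t\|+\ee,\qquad \EE|\mathcal N-\mathcal N'|\le C\,\EE\|D_t\|^{1/2}+\ee .
\end{equation}
For bounded $g\ge0$,
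\begin{multline}\label{count}
\EE|D_{t+\delta}|(g)\le\EE|D_t|(Rg)+C\sum_j\EE|D_t(s_j)|+C\,\EE\|D_t\|^{1/2}\\
+C\int_t^{t+\delta}\EE\big(|D_s(\beta)|+\omega_s\Delta_s\big)\,ds+\ee .
\end{multline}
Finally, if $t$ exceeds a suitable constant, then for each $A$ there is $\gamma_A>0$ with
\begin{equation}\label{small}
\PP(D_t\ne0,\ D_{t+\delta}=0)\ge\gamma_A\,\PP(0<\|D_t\|\le A)-\ee .
\end{equation}
\end{lemma}

\begin{proof}
Condition on the past at time $t$, and reveal at once the trees of $D^\pm$. The other trees are independent of these. A new unmatched individual is created by a birth from an unmatched one, or by a mark lying between the two thresholds. Such marks occur at a total rate at most
\begin{equation}\label{rate}
2\bar nK\,\|a_s-a_s'\|_\infty\le C|D_s(\beta)|\le C\Delta_s .
\end{equation}
By Gronwall's lemma, the expected number of individuals that are ever unmatched during the step is at most $C\|D_t\|$. This gives the first bound in \eqref{noise}.

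Split $\mathcal N-\mathcal N'$ into three parts. The parts due to the progenies of $D^+$ in $Z$ and of $D^-$ in $Z'$ each have second moment at most $C\|D_t\|$. This is \eqref{mild} applied to one marginal, so the pairing plays no role. The third part is due to the common trees, and is a sum of orthogonal martingales in the enlarged filtration. For an individual $u$, the increments of $n^u$ cancel except while $u$ is unmatched. The term involving $l^u$ is a compensated sum over the marks that kill $u$ in exactly one population. So the second moment of the third part is at most $C$ times the expected number of individuals that are ever unmatched. This proves \eqref{noise}.

Let $Z^+$ and $Z^-$ be the progenies of $D^+$ and $D^-$ at time $t+\delta$, and let $U$ be the measure of the other unmatched individuals. Let $S^\pm_j$ be the numbers of silent individuals of type $j$ in $D^\pm$. Paired individuals cancel, so
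\[
\EE|D_{t+\delta}|(g)\le\EE(Z^++Z^-+U)(g)-2\sum_j\varphi_j(g)\,\EE\min(S_j^+,S_j^-)+\ee .
\]
By \eqref{mild} and \eqref{rate},
\[
\EE(Z^++Z^-+U)(g)\le\EE|D_t|(P^*_\delta g)+C\int_t^{t+\delta}\EE\big(\omega_s\Delta_s+|D_s(\beta)|\big)\,ds+\ee .
\]
Now $2\min(S_j^+,S_j^-)=S_j^++S_j^--|S_j^+-S_j^-|$. Given the past, $S_j^++S_j^-$ has mean $|D_t|(s_j)$, while $S_j^+-S_j^-$ has mean $D_t(s_j)$ and variance at most $\|D_t\|$. This gives \eqref{count}.

For \eqref{small}, Lemma \ref{macro} shows that each population has at least $z^*(s_1)K/4$ silent individuals, outside a negligible event. Then both thresholds stay above a constant $\underline a>0$ during the step. Suppose $\|D_t\|\le A$. With probability bounded below, every individual of $D^\pm$ dies, or has a mark with $\theta\le\underline a$, during the step and before having a child. Given this, \eqref{rate} shows that, with probability bounded below, no further unmatched individual appears. Then $D_{t+\delta}=0$.
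\end{proof}

\subsection{Contraction}

We now repeat the step, with the scheme of Lemma \ref{scheme}(i). Put
\[
y_t=\EE\|D_t\|,\qquad p_t=\PP(D_t\ne0).
\]

\begin{proposition}\label{contract}
There are constants $T_0$ and $C_1$, and a multiple $T$ of $\delta$, with the following property. Suppose that $Z,Z'$ are marginally started in $\M^K$, and are coupled as above from a time $t\in[T_0,3K-T]$ on. Then
\begin{equation}\label{yrec}
y_{t+T}\le\tfrac34y_t+C_1p_t+\ee .
\end{equation}
Consequently, for some $\kappa>0$, all $z,z'\in\M^K$ and all $t\le2K$,
\begin{equation}\label{forget}
\|\PP_z(Z_t\in\cdot)-\PP_{z'}(Z_t\in\cdot)\|\le CKe^{-\kappa t}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$ and $\varepsilon$, to be chosen below, and take $T_0$ from Lemmas \ref{macro} and \ref{step}. Shift time so that $t=0$, and set
\[
\mathcal E=\varepsilon y_0+\varepsilon^{-1}p_0+\ee .
\]
By \eqref{noise}, $\EE\Delta_s\le C_Ty_0+\ee$ on $[0,T]$. We use $\sqrt n\le\varepsilon n+\varepsilon^{-1}1_{n\ne0}$, then Lemma \ref{macro} together with $\Delta_s\le CK$. For every $s\le T$ and every test function $f$, this gives
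\begin{equation}\label{errors}
\EE\|D_s\|^{1/2}+K^{-1}\,\EE\big(\Delta_s(|\xi_s(f)|+|\xi'_s(f)|)\big)\le C_T\,\mathcal E .
\end{equation}

\emph{The signed difference.} Let $u\le T$ and $f_s=P^*_{u-s}f$. Subtracting the two versions of \eqref{mild}, we get
\[
D_u(f)=D_0(f_0)-\int_0^uz^*\big((cD_s)f_s\big)ds-\int_0^u\Big[D_s\big((a_s-a^*)f_s\big)+\tfrac1K\xi'_s\big((cD_s)f_s\big)\Big]ds+\mathcal N-\mathcal N'.
\]
By (HK), the norm of the bracket is at most
\[
CK^{-1}\Delta_s\big(|\xi_s(\beta)|+|\xi'_s(f_s\otimes\alpha)|\big).
\]
By \eqref{errors}, and \eqref{noise} applied to each step, the last integral and $\mathcal N-\mathcal N'$ have expected norm at most $C_T\mathcal E$. The remaining terms form the equation defining $D_0S_u$. So $e_u=\sup_f\EE|(D_u-D_0S_u)(f)|$ satisfies
\[
e_u\le C\int_0^ue_s\,ds+C_T\mathcal E .
\]
Gronwall's lemma and HS3) yield
\begin{equation}\label{signed}
\sup_f\EE|D_u(f)|\le Ce^{-\eta'u}y_0+C_T\mathcal E,
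\end{equation}
where $C$ does not depend on $T$.

\emph{The number of unmatched individuals.} Insert \eqref{errors} and \eqref{signed} in \eqref{count}:
\[
\EE|D_{(k+1)\delta}|(g)\le r\,\EE|D_{k\delta}|(g)+Ce^{-\eta'k\delta}y_0+C_T\mathcal E .
\]
Since $1\le g\le C$, iteration gives $y_T\le Ce^{-\gamma T}y_0+C_T\mathcal E$. Choose $T$ large and then $\varepsilon$ small to obtain \eqref{yrec}.

\emph{Coalescence.} By \eqref{small} and Markov's inequality,
\[
p_{t+T}\le(1-\gamma_A)p_t+\gamma_AA^{-1}y_t+\ee .
\]
For $A>4C_1$, the matrix
\[
\begin{pmatrix}3/4&C_1\\\gamma_A/A&1-\gamma_A\end{pmatrix}
\]
has spectral radius less than $1$. As $y_{T_0}\le CK$, we obtain $p_t\le CKe^{-\kappa t}+\ee$. For $t\le2K$, the term $\ee$ is absorbed by decreasing $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\mathsf P_t(z,\cdot)=\PP_z(Z_t\in\cdot\,,t<\tau)$, acting on finite signed measures on the nonzero configurations. Fix $z_0\in\M^K$, and put
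\[
\bar\nu=\mathsf P_{2K}(z_0,\cdot),\qquad q(z)=\PP_z(\sigma\le K/2).
\]
By Lemma \ref{macro}, under $\PP_{z_0}$ we have $Z_{2K-t}\in\M^K$ outside a negligible event, for each $t\le K$. So \eqref{forget} gives $\|\mathsf P_t(z,\cdot)-\bar\nu\|\le CKe^{-\kappa t}$ for $z\in\M^K$ and $t\le K$. Now apply Lemma \ref{invade} at time $t/2$ and the Markov property at $\sigma$. After decreasing $\kappa$,
\begin{equation}\label{rankone}
\sup_z\|\mathsf P_t(z,\cdot)-q(z)\bar\nu\|\le CK^Ce^{-\kappa t},\qquad t\le K .
\end{equation}
Moreover $q=1$ on $\M^K$, and $\bar\nu(\M^K)\ge1-\ee$.

\emph{The spectrum.} Let $\Pi_0$ be the rank one projection $w\mapsto w(q)\bar\nu/\bar\nu(q)$. By \eqref{rankone}, $\|\mathsf P_K-\Pi_0\|\le\epsilon:=Ce^{-\gamma K}$. We also have
\[
\|(\zeta-\Pi_0)^{-1}\|\le C/\min(|\zeta|,|\zeta-1|).
\]
By the Neumann series, the spectrum of $\mathsf P_K$ lies in two discs of radius $C\epsilon$, centered at $0$ and $1$. The Riesz projection $\Pi$ of the second disc satisfies $\|\Pi-\Pi_0\|\le C\epsilon$, so it has rank one. Let $\Lambda$ be the corresponding eigenvalue, which is real by symmetry. A contour integral around the first disc gives
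\[
\|\mathsf P_{nK}-\Lambda^n\Pi\|\le(C\epsilon)^n .
\]
Thus $\Pi=\lim\Lambda^{-n}\mathsf P_{nK}$ is positive. It has the form $w\mapsto w(p_K)\nu_K$, where $\nu_K$ is a probability, $p_K\ge0$, and
\[
\|p_K-q\|_\infty+\|\nu_K-\bar\nu\|\le\ee .
\]
Since $\mathsf P_t$ commutes with $\Pi$, we have $\nu_K\mathsf P_t=e^{-\rho_Kt}\nu_K$, with $e^{-\rho_KK}=\Lambda\ge1-C\epsilon$. Hence $\rho_K\le e^{-\gamma K}$. For $t\ge K$, we get \eqref{gap} by writing $t=nK+s$ with $s<K$. For $t\le K$, it follows from \eqref{rankone}.

From any state in $\M^K$, extinction before time $T$ has probability at least $e^{-CK}$, by \eqref{die}. As $\nu_K(\M^K)\ge1/2$, this gives $\rho_K\ge e^{-CK}$.

\emph{Positivity of $p_K$.} Choose $B=\{h\ge h_0\}$ with $h_0>0$ and $\mu(B)>0$. We may assume $m\le h_0\bar n/2$. For $z\ne0$ we have $\EE_z\hat Z_t(B)\to\infty$. So, for some $t$, $\hat Z_t(B)\ge\bar nK$ with positive probability. On this event, choose $\lfloor\bar nK\rfloor$ individuals of $\hat Z_t$ in $B$.

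Recall that $c_*/K\le a\le c^*\hat N/K$ as long as $Z\ne0$. Given the unmarked trees, the following therefore has positive probability: the marks remove nobody until the last birth before $t$, and then remove exactly those individuals of $\hat Z_t$ that were not chosen. In that case $Z_t\in\M^K$. Hence $p_K(z)=e^{\rho_Kt}\mathsf P_tp_K(z)>0$.

\emph{Uniqueness.} Any initial law $\nu$ satisfies $\nu(p_K)>0$. Since $\rho_K<\kappa$, \eqref{gap} shows that its conditioned law converges to $\nu_K$. So $\nu_K$ is the only quasi-stationary distribution.\qed

\section{Proof of Theorem \ref{cutoff}}\label{proofcutoff}

Here $c\equiv1$. By Proposition \ref{ex1}, Theorem \ref{main} applies, with $z^*=\lambda\mu$ and $P_t^*=e^{-\lambda t}P_t$.

\subsection{Growth from one individual}\label{growth}

Start from $\delta_x$, and put
\[
G_t=\exp\int_0^t\frac{N_s}K\,ds,\qquad Y_t=e^{-\lambda t}G_tZ_t,\qquad W_t=Y_t(h),\qquad W^1_t=e^{\eta t}Y_t(h_1).
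\]
Let $\theta=\min(\lambda/2,\eta)$ and $\epsilon_t=(1+t)e^{-\theta t}+K^{-1/2}$.

\begin{lemma}\label{grow}
For $s\le t\le K$ and real $f$ with $|f|\le1$,
\begin{gather}
\EE(W_t-W_s)^2\le C\big(e^{-\lambda s}+(1+t-s)/K\big),\label{W}\\
\frac{Z_t(f)}{\lambda K}=\frac{\mu(f)W_t+E^f_t}{W_t+\lambda Ke^{-\lambda t}+E_t},\qquad\|E^f_t\|_{L^2}+\|E_t\|_{L^2}\le C\epsilon_t ,\label{ratio}
\end{gather}
where $E^f_t=Y_t(f-\mu(f)h)$. If $2\eta<\lambda$, then
\begin{equation}\label{W1}
\EE(W^1_t-W^1_s)^2\le C\big(e^{-(\lambda-2\eta)s}+e^{2\eta t}/K\big).
\end{equation}
\end{lemma}

\begin{proof}
To ensure integrability, switch off the competition and freeze $G$ when $G$ reaches a large level. Our bounds do not depend on this level, so Fatou's lemma removes it.

Let $f_u=P^*_{t-u}f$. The weight $G$ compensates the deaths by competition, so $Y_u(f_u)$ is a martingale. Likewise, $G^2$ compensates these deaths for pairs. Hence
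\[
e^{-2\lambda u}G_u^2\sum_{i\ne j}f_u(X^i_u)f_u(X^j_u)-2\int_0^ue^{-\lambda v}G_vY_v(bf_v^2)\,dv
\]
is a martingale. With $w_u=\EE(e^{-\lambda u}G_uY_u(1))$, it follows that
\begin{equation}\label{var}
\EE\big(Y_t(f)-Y_s(f_s)\big)^2\le w_t\|f\|_\infty^2+2b^*\int_s^tw_u\|f_u\|_\infty^2\,du .
\end{equation}
Next,
\begin{equation}\label{G}
e^{-\lambda t}G_t=e^{-\lambda t}+\frac1K\int_0^te^{-\lambda(t-u)}Y_u(1)\,du,
\end{equation}
with $\le$ in place of equality after the switch. Put $k(t)=\sup_{u\le t}\EE Y_u(1)^2$. Then $w_t\le C(e^{-\lambda t}+k(t)/K)$, and \eqref{var} with $f=1$ gives
\[
k(t)\le C+\frac CK\Big(k(t)+\int_0^tk(u)\,du\Big).
\]
So $k\le C$ on $[0,K]$, and $w_t\le C(e^{-\lambda t}+1/K)$.

Taking $f=h$ and $f=e^{\eta t}h_1$ in \eqref{var} gives \eqref{W} and \eqref{W1}. Applying \eqref{var} to $f-\mu(f)h$ and using (HP) gives $\|E_t^f\|_{L^2}\le C\epsilon_t$. Finally, substitute $Y_u(1)=W_t+(W_u-W_t)+E^1_u$ in \eqref{G}. This yields
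\[
\lambda Ke^{-\lambda t}G_t=W_t+\lambda Ke^{-\lambda t}+E_t,\qquad\|E_t\|_{L^2}\le C\epsilon_t,
\]
which proves \eqref{ratio}.
\end{proof}

The same estimates hold for $\hat Z$, with $K=\infty$. They give the $L^2$ limits
\[
W=\lim e^{-\lambda t}\hat Z_t(h),\qquad W^1=\lim e^{-(\lambda-\eta)t}\hat Z_t(h_1)\quad(\text{if }2\eta<\lambda),
\]
with second moments bounded uniformly in $x$. They also show that $e^{-\lambda t}\hat Z_t(f)\to\mu(f)W$ in $L^2$.

\begin{lemma}\label{nonzero}
Almost surely on the survival event of $\hat Z$, we have $W>0$ and, if $2\eta<\lambda$, $W^1\ne0$.
\end{lemma}

\begin{proof}
For $K=\infty$, \eqref{drift} holds at every nonzero state. So $F(\hat Z_{nT})\to0$ almost surely, and $\hat Z_{nT}(h)\to\infty$ on survival. Started from $z$, the variable $W$ has mean $z(h)$ and variance at most $Cz(h)$, because $h^2\le Ch$. Hence $\PP_z(W=0)\le C/z(h)$, and the first claim follows from the Markov property.

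Choose $B=\{|h_1|\ge\varepsilon\}$ with $\mu(B)>0$. Start from a point of $B$. Then $W^1=0$ with probability bounded below, by \eqref{die}. Also $|W^1|\ge\varepsilon/2$ with probability bounded below, by the Paley--Zygmund inequality. So $W^1$ gives mass at most $1-\gamma$ to every interval of length $\varepsilon/4$. The Kolmogorov--Rogozin inequality \cite{Pe} says that a sum of $n$ independent variables with this property has no atom larger than $C/\sqrt n$. By the branching property,
\[
\PP(W^1=0\mid\F_s)\le C/\sqrt{\hat Z_s(B)} .
\]
The right side tends to $0$ in probability on $\{W>0\}$.
\end{proof}

On any fixed time interval, $Z=\hat Z$ with probability tending to $1$, and $G\to1$. Together with \eqref{W} and \eqref{W1}, this shows that, for $t=\ell\log K$,
\begin{equation}\label{limits}
W_t\to W,\qquad W^1_t\to W^1\quad(\text{if }2\eta<\lambda\text{ and }2\eta\ell<1),\qquad 1_{\{\tau>t\}}\to1_{\{W>0\}}
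\end{equation}
in probability. For the last limit, we used $\{W_t>0\}=\{\tau>t\}\subset\{\hat N_t>0\}$ and Lemma \ref{nonzero}. Taking $\ell$ large in \eqref{gap} gives $p_K(\delta_x)\to\PP(W>0)$, which is the last assertion of the theorem.

Let $t_K=\ell_*\log K$. For $t_K\le t=O(\log K)$, we have $Ke^{-\lambda t}+\epsilon_t\le CK^{-1/2}\log K$. For $\varepsilon>0$, put
\[
\mathcal A=\{W_{t_K}\ge\varepsilon,\ Z_{t_K}\in\M^K\}.
\]
By \eqref{ratio} and \eqref{limits}, the symmetric difference of $\mathcal A$ and $\{W>0\}$ has probability at most $\PP(0<W\le2\varepsilon)+o(1)$. By \eqref{W}, the event that $\mathcal A$ holds and the denominator in \eqref{ratio} is below $\varepsilon/2$ has probability $O(K^{-1}\log^2K)$. On this event we use Cauchy--Schwarz and $\EE N_t^2\le CK^2$. We obtain
\begin{equation}\label{clt}
\sup_{f\text{ real},\,|f|\le1}\EE\big(|\xi_t(f)|\mid\mathcal A\big)\le CK^{1/2}\log K,\qquad t_K\le t=O(\log K).
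\end{equation}
By Theorem \ref{main}, for a large constant $\ell_1$,
\begin{equation}\label{late}
\dtv\big(\PP(Z_{\ell_1\log K}\in\cdot\mid\mathcal A),\nu_K\big)\to0 .
\end{equation}

\subsection{The lower bound}

By \eqref{clt} and \eqref{late}, for each bounded $f$ we have $|z(f)/K-\lambda\mu(f)|\le K^{-1/2}\log^2K$ with $\nu_K$-probability tending to $1$. Let $t=\ell\log K$ with $\ell<\ell_*$.

Suppose $\eta\ge\lambda/3$. Then $\ell<3/(2\lambda)$ and $\theta\ge\lambda/3$, so $\epsilon_t=o(Ke^{-\lambda t})$. By \eqref{ratio},
\[
1-\frac{Z_t(h)}{\lambda K}=\frac{\lambda Ke^{-\lambda t}+E_t}{W_t+\lambda Ke^{-\lambda t}+E_t}.
\]
For some $\gamma>0$, this exceeds $K^{-1/2+\gamma}$ with probability tending to $1$.

Suppose $\eta<\lambda/3$. Then $\eta\ell<1/2$, and on survival
\[
\frac{Z_t(h_1)}{Z_t(h)}=K^{-\eta\ell}\,\frac{W^1_t}{W_t}.
\]
By \eqref{limits} and Lemma \ref{nonzero}, its modulus exceeds $K^{-1/2+\gamma}$ with conditional probability tending to $1$. On the other hand $\mu(h_1)=0$, so under $\nu_K$ this ratio is $O(K^{-1/2}\log^2K)$ with probability tending to $1$.

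In both cases the total variation distance tends to $1$.

\subsection{Erasing a small difference}

Fix $L$ and the scheme of Lemma \ref{scheme}(ii), and put $r=e^{-L\delta}$. The next lemma hides a difference of $o(\sqrt K)$ individuals in the random fluctuations of the population.

\begin{lemma}\label{erase}
Let $z,z'$ have mass at most $\bar nK$, and suppose that $z(s_j),z'(s_j)\ge Kz^*(s_j)/2$ for all $j$. There are a coupling of $Z_\delta$ and $Z'_\delta$, started from $z$ and $z'$, and an event $\mathcal B$ such that
\[
\PP(\mathcal B)\le C\|z-z'\|/\sqrt K,\qquad\EE\big(\|Z_\delta-Z'_\delta\|;\mathcal B^c\big)\le r\|z-z'\| .
\]
\end{lemma}

\begin{proof}
Put $D=z-z'$. We may assume $1\le\|D\|\le\sqrt K$, so negligible events can be included in $\mathcal B$. Let $\underline a=z^*(s_1)/10$. By counting silent individuals, we may assume that $N\ge2\underline aK$ during the step. Marks with $\theta\le\underline a$ are called \emph{low}, and the others \emph{high}.

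Split the unmarked trees using $Q_\delta\ge\sum_js_j\otimes\varphi_j$. With probability $s_j(x)$, an individual is \emph{quiet of type $j$}: it has no child and no natural death, and its final trait has law $\varphi_j$. The marks are independent of this choice. Give common individuals the same types. Give those that are not quiet the same marked trees.

Let $n_j,n'_j$ be the numbers of quiet individuals of type $j$ in the two populations. They exceed $\gamma K$ outside a negligible event, and $\sum_j|n_j-n_j'|\le\|D\|$. The numbers of those that have no low mark are binomial, with parameters $(n_j,e^{-\underline a\delta})$ and $(n'_j,e^{-\underline a\delta})$. Increasing the number of trials by one changes such a law by at most $C/\sqrt K$ in total variation. So we can make the two numbers equal for every $j$, except with probability $C\|D\|/\sqrt K$.

On this event, match one to one the quiet individuals of type $j$ that have no low mark. Match as many as possible of those that have a low mark. Give matched individuals the same marks and the same final trait. This is legitimate because $c\equiv1$: during the step, quiet individuals affect the others only through their number.

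Now define $\tilde Z'$ from the trees of the second population, but with the threshold $N_{t-}/K$ of the first. Matched individuals are then removed simultaneously from $Z$ and $\tilde Z'$. Unmatched quiet individuals have a low mark, so they die. Hence $Z_\delta-\tilde Z'_\delta$ involves only descendants of the individuals of $|D|$ that are not quiet, and its expected norm is at most
\[
|D|\Big(P_\delta1-\sum_js_j\Big)\le r\|D\| .
\]
Moreover, $|N_t-\tilde N'_t|\le\Delta$ throughout the step, where $\Delta$ is the sum of $\|D\|$ and the total size of the trees of $|D|$. We have $\EE\Delta^2\le C\|D\|^2$, and $\Delta\le\underline aK/2$ outside a negligible event.

It remains to compare $\tilde Z'$ with the true second population. Condition on the trees and the low marks. The two laws then differ only in the rate of death by high marks, which is $N_t/K-\underline a$ per individual instead of $\tilde N'_t/K-\underline a$. Stop when one of the bounds on $N$ or $\Delta$ fails. Until then both rates are at least $\underline a/2$. The entropy formula for point processes bounds the relative entropy of the stopped laws by
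\[
C\,\EE\int_0^\delta\tilde N'_t\Big(\frac{N_t-\tilde N'_t}K\Big)^2dt\le\frac{C\|D\|^2}K .
\]
By Pinsker's inequality, $\tilde Z'_\delta$ can be coupled with a true copy $Z'_\delta$ so that they differ with probability at most $C\|D\|/\sqrt K$.
\end{proof}

\subsection{The upper bound}

Start $Z$ from the law of $Z_{t_K}$ given $\mathcal A$, and $Z'$ from the law of $Z_{\ell_1\log K}$ given $\mathcal A$. Both start in $\M^K$ outside a negligible event, and both satisfy \eqref{clt} during any time $O(\log K)$. We couple them in three stages.

\emph{Stage 1.} Use the coupling of Section \ref{coupling} with the scheme of Lemma \ref{scheme}(ii), and take $g=1$ in \eqref{count}. Since $D=\xi-\xi'$ and $\Delta_s\le CK$, \eqref{clt} gives
\[
y_{t+\delta}\le e^{-L\delta}y_t+CK^{1/2}\log K .
\]
After a time $\frac1{2L}\log K+O(1)$, we have $y\le CK^{1/2}\log K$.

\emph{Stage 2.} Use the scheme of Lemma \ref{scheme}(i). By \eqref{yrec}, after a further time $O(\log\log K)$ we have $y\le K^{1/2}/\log K$.

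\emph{Stage 3.} Apply Lemma \ref{erase} $n=\lceil\log K/(2L\delta)\rceil$ times. By Lemma \ref{macro}, its hypotheses hold at every step outside a negligible event. The probability that the populations differ at the end is at most
\[
\Big(\frac C{\sqrt K}\sum_{k\ge0}r^k+r^n\Big)\frac{\sqrt K}{\log K}+\ee\longrightarrow0 .
\]

The three stages take a time $(L^{-1}+o(1))\log K$. By \eqref{late}, and since $\rho_K$ is exponentially small, the law of $Z'$ stays within $o(1)$ of $\nu_K$ during any time $O(\log K)$. Given $\ell>\ell_*$, choose $L>1/(\ell-\ell_*)$. Then the law of $Z_{\ell\log K}$ given $\mathcal A$ is within $o(1)$ of $\nu_K$. By \eqref{limits}, conditioning on $\{\tau>\ell\log K\}$ instead of $\mathcal A$ changes this law by at most $C\,\PP(0<W\le2\varepsilon)+o(1)$. Letting $\varepsilon\to0$ completes the proof.\qed

\section{Proofs for the examples}\label{proofex}

\begin{proof}[Proof of Proposition \ref{ex1}]
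With $z^*=\lambda\mu/\mu(c)$, we have $a^*=\lambda$ and $P^*_t=e^{-\lambda t}P_t$, so HS2) follows from (HP). The two flows are explicit:
\[
\phi_t(z)=\frac{zP_t}{1+\int_0^tz(P_sc)\,ds},\qquad wS_t=wP^*_t-z^*\int_0^te^{-\lambda(t-s)}w(P^*_sc)\,ds .
\]
By (HP), $\|zP_t^*-z(h)\mu\|\le Ce^{-\eta t}\|z\|$. This gives HS1), and HS3) for any $\eta'<\min(\lambda,\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex2}]
Use the index $0$ for the unperturbed model, and let $\|c-c^0\|_\infty\le\varepsilon$. Choose $T$ so that $\|S^0_T\|\le1/4$ and $e^{-\lambda T}P_T$ is close to $h\otimes\mu$. Let $B$ be the set of positive measures within $\varepsilon_1$ of $z^*_0$.

By Gronwall's lemma, the derivative of $\phi_T$ on $B$ is within $C_T(\varepsilon+\varepsilon_1)$ of $S_T^0$, and $\|\phi_t(z^*_0)-z^*_0\|\le C_T\varepsilon$ for $t\le T$. For $\varepsilon_1$ small and then $\varepsilon$ small, $\phi_T$ is therefore a $\frac12$-contraction of $B$ into itself. Its fixed point $z^*$ is within $C_T\varepsilon$ of $z_0^*$. For $t\le T$, $\phi_t(z^*)$ is also a fixed point in $B$, so $z^*$ is an equilibrium. Since $\|S_T\|\le1/2$, HS3) holds.

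The operator $P_T^*$ is close to $h\otimes\mu$. It thus has a simple dominant eigenvalue, and the rest of its spectrum is near $0$. As $z^*P^*_T=z^*$, this eigenvalue is $1$. This gives HS2) with $h^*\ge0$ and $\mu(h^*)>0$. Since $h^*\ge e^{-\bar at}P_th^*$ for all $t$, (HP) shows that $h^*>0$.

Finally, Cases 1 and 2 of Lemma \ref{invade} apply to the deterministic flow, with no Chebyshev term. They give $T'$ and $m_0$, depending on the kernel only through $c_*$ and $c^*$, such that $\phi_{T'}$ halves $\|z\|/z(h)^2$ whenever $\|z\|\le\bar n$ and $0<z(h)<m_0$. This ratio is bounded above on $\M_m$, and bounded below on $\{0<\|z\|\le\bar n\}$. So orbits started in $\M_m$ reach $\M_{m_0}$ in a bounded time. For $\varepsilon$ small, the set $\M_{m_0}$ is mapped into $B$ at a fixed time, by comparison with the unperturbed flow. This proves HS1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex3}]
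Conjugation by $e^{vx}$ turns the generator of $P_t$ into that of a harmonic oscillator. If $\psi_k$ are the Hermite functions, then
\[
P_t(x,dy)=e^{v(x-y)}\sum_{k\ge0}e^{(\lambda-k)t}\psi_k(x)\psi_k(y)\,dy .
\]
Since $\|e^{vx}\psi_k\|_\infty\|e^{-vy}\psi_k\|_{L^1}\le Ce^{C\sqrt k}$, the inequality in (HP) holds with $\eta=1$. Here $h$ is proportional to $e^{vx}\psi_0$, and $\mu$ to $e^{-vy}\psi_0\,dy$. By Mehler's formula the kernel is Gaussian, and $P_t1\in C_0(\RR)$. As $Q_t=e^{-2bt}P_t$, (HC) holds with $h_1=e^{vx}\psi_1$. Proposition \ref{ex1} gives (HS).
\end{proof}

\end{document}
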